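\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Property}

\newcommand{\s}[1]{\,\sigma^{#1}\,}
\newcommand{\up}[2]{\varphi^{#1}_{#2}}
\newcommand{\tr}[1]{\lfloor #1\rfloor}
\newcommand{\ex}[1]{\lceil #1\rceil}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\G}{\Gamma}

\begin{document}

\title{\bf Termination and non-termination\\ in the $\lambda s_e$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The $\lambda s_e$-calculus of Kamareddine and R\'ios implements
$\beta$-reduction on de Bruijn terms with explicit operators for
substitution and updating. Whether its substitution rules, the system
$s_e$, terminate is a question left open in 1997. We first show that
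they do not. Next, we locate the cause in the limit case of one side
condition: without this case, the substitution rules terminate and the
whole calculus preserves strong normalization. One step of the proof
resembles the argument by which Blanqui extended the
General Schema to higher-order pattern-matching. Finally, we show that
no terminating rewrite system computes the $s_e$-normal forms of open
terms.

\section{Introduction}

In 1991, Abadi, Cardelli, Curien and L\'evy introduced the
$\lambda\sigma$-calculus \cite{accl}, in which substitution is carried
out by first-order rewrite rules. These rules terminate. However, in
1995, Melli\`es \cite{mellies} found a simply-typed $\lambda$-term with
an infinite $\lambda\sigma$-reduction. Thus $\lambda\sigma$ does not
preserve strong normalization.

In the same year, Kamareddine and R\'ios proposed the
$\lambda s$-calculus \cite{kr95}, which turns de Bruijn's operations of
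substitution and updating into operators. It preserves strong
normalization, but it is not confluent on terms with metavariables. In
1997, they obtained this confluence by adding the six commutation
lemmas of de Bruijn's notation as rewrite rules \cite{kr97}. The
resulting calculus $\lambda s_e$ was later used for higher-order
unification \cite{ak}.

They left two questions open. Does $\lambda s_e$ preserve strong
normalization? Does the system $s_e$, made of all its rules except the
one that contracts a $\beta$-redex, terminate? Guillaume answered the
first question negatively \cite{guillaume}. The second was still
recorded as open after his work \cite{dg} and, as far as we know, has
remained so. It is known that $s_e$ is weakly normalizing, and that
some fragments terminate, such as the substitution rules of $\lambda s$
and, by a result of Zantema, the composition rule taken alone (see
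\cite{kr95,kr97}).

\medskip

In 2000, Blanqui extended the General Schema, a termination criterion,
to rules whose left-hand sides contain bound variables \cite{blanqui}.
A right-hand side is accepted if it belongs to the computable closure
of the left-hand side. Roughly, it must be built from accessible
metavariables, from symbols that are smaller in a precedence, and from
recursive calls on smaller arguments. Higher-order pattern-matching
fits into the proof because an instance of $Z(u)$ is a $\beta$-reduct
of $@([x]Z(x),u)$. The substitutions performed by the rules can
therefore be charged to $\beta$-reduction.

The rules that propagate a substitution have this shape, with one
exception. When a substitution crosses another one, the crossed
substitution reappears with larger arguments, and no precedence
separates the two. Our termination proof can be read as supplying the
precedence locally. We single out a substitution that no other one will
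ever cross, treat it as the greatest symbol, and charge it to a
$\beta$-redex. One rule of $s_e$ prevents this
choice, and that rule does cause a loop.

\medskip

In Section~\ref{sec-loop}, we give an infinite $s_e$-reduction, which
settles the question. It depends on the {\em limit rule}, which pushes
an updating through a substitution located exactly at its boundary. In
Section~\ref{sec-def}, we define an auxiliary calculus with named
variables, whose termination is proved in Section~\ref{sec-term}. In
Section~\ref{sec-app}, we deduce that $\lambda s_e$ without the limit
rule has terminating substitution rules, preserves strong
normalization, and is strongly normalizing on typed terms. In
Section~\ref{sec-confl}, we show that the loop cannot be avoided while
keeping the normal forms of $s_e$, nor in any subsystem that extends
$\lambda s$ and is confluent on open terms.

\medskip

Two ingredients come from elsewhere. Our loop embeds a substitution in
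a copy of its own body, as do the examples of Melli\`es and Guillaume.
We do not claim this mechanism; the new point is that it works without
contracting any $\beta$-redex. Lemma~\ref{lem-closure} is what Kesner
calls the IE property, and its proof by marking follows hers
\cite{kesner}. Her calculus lets a substitution enter the body of
another one only if its variable occurs there. The calculus of David
and Guillaume \cite{dg} does not propagate updatings. Our positive
result covers a calculus which propagates updatings and also lets
vacuous substitutions enter bodies.

\section{Preliminaries}

A term is {\em strongly normalizing} (SN) for a relation if it starts
no infinite reduction. A relation {\em terminates} if all terms are SN.
We use two classical facts on the $\lambda$-calculus
\cite{barendregt}: simply-typed terms are SN, and developments are
finite.

The terms of $\lambda s_e$ are
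\[ a,b ::= X \mid n \mid \lambda a \mid a\,b \mid a\s{j}b \mid \up{i}{k}a
   \qquad (n,i,j\ge1,\ k\ge0), \]
where $X$ is a metavariable and $n$ a de Bruijn index. General terms
are called {\em open}. A term is {\em ground} if it has no
metavariable, and {\em pure} if moreover it has no $\sigma$ and no
$\varphi$. In $a\s{j}b$, the {\em body} $b$ is to be substituted for
the index $j$. In $\up{i}{k}a$, the free indices greater than $k$ are
to be increased by $i-1$.

The rules are those of \cite{kr97}. A $\beta$-redex is contracted by
\[ (\mathrm{gen})\qquad (\lambda a)\,b\to a\s1 b. \]
The system $s$ consists of:
\[
\begin{array}{lrcl}
(\sigma\lambda) & (\lambda a)\s{j}b &\to& \lambda(a\s{j+1}b)\\
(\sigma\mathrm{app}) & (a_1\,a_2)\s{j}b &\to& (a_1\s{j}b)\,(a_2\s{j}b)\\
(\sigma\mathrm{des}) & n\s{j}b &\to& n \text{ if } n<j,\quad
   \up{j}{0}b \text{ if } n=j,\quad n-1 \text{ if } n>j\\
(\varphi\lambda) & \up{i}{k}(\lambda a) &\to& \lambda(\up{i}{k+1}a)\\
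(\varphi\mathrm{app}) & \up{i}{k}(a_1\,a_2) &\to& (\up{i}{k}a_1)\,(\up{i}{k}a_2)\\
(\varphi\mathrm{des}) & \up{i}{k}n &\to& n \text{ if } n\le k,\quad
   n+i-1 \text{ if } n>k
\end{array}
\]
The system $s_e$ consists of $s$ and the {\em interaction rules}:
\[
\begin{array}{lrcll}
(\sigma\sigma) & (a\s{i}b)\s{j}c &\to& (a\s{j+1}c)\s{i}(b\s{j-i+1}c) & i\le j\\
(\sigma\varphi_1) & (\up{i}{k}a)\s{j}b &\to& \up{i-1}{k}a & k<j<k+i\\
(\sigma\varphi_2) & (\up{i}{k}a)\s{j}b &\to& \up{i}{k}(a\s{j-i+1}b) & k+i\le j\\
(\varphi\sigma) & \up{i}{k}(a\s{j}b) &\to& (\up{i}{k+1}a)\s{j}(\up{i}{k+1-j}b) & j\le k\\
(\mathrm{lim}) & \up{i}{k}(a\s{k+1}b) &\to& (\up{i}{k+1}a)\s{k+1}(\up{i}{0}b)\\
(\varphi\varphi_1) & \up{i}{k}(\up{j}{l}a) &\to& \up{j}{l}(\up{i}{k+1-j}a) & l+j\le k\\
(\varphi\varphi_2) & \up{i}{k}(\up{j}{l}a) &\to& \up{j+i-1}{l}a & l\le k<l+j
\end{array}
\]
In \cite{kr97}, $(\varphi\sigma)$ and (lim) form a single rule with
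condition $j\le k+1$. We write $s_e^-$ for $s_e$ without (lim), and
$\lambda\cR$ for a system $\cR$ together with (gen). An {\em instance}
of a rule is obtained by fixing its numerical parameters. We say that
$\lambda\cR$ {\em preserves strong normalization} if every pure term
that is SN for $\beta$ is SN for $\lambda\cR$.

Ground terms are typed in contexts that are lists of simple types.
Indices, abstractions and applications are typed as usual. The term
$a\s{j}b$ has type $A$ in $\Delta\G$, where $\Delta$ has length $j-1$,
if $b$ has some type $B$ in $\G$ and $a$ has type $A$ in $\Delta B\G$.
The term $\up{i}{k}a$ has type $A$ in $\Delta\Theta\G$, where $\Delta$
and $\Theta$ have lengths $k$ and $i-1$, if $a$ has type $A$ in
$\Delta\G$.

\section{Non-termination of $s_e$}
\label{sec-loop}

We use seven instances: two of (lim), two of $(\sigma\sigma)$ and three
of rules of $s$.
\begin{align}
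\up20(X\s1Y) &\to (\up21X)\s1(\up20Y) \label{r1}\\
\up21(X\s2Y) &\to (\up22X)\s2(\up20Y) \label{r2}\\
(X\s1Y)\s1Z &\to (X\s2Z)\s1(Y\s1Z) \label{r3}\\
(X\s2Y)\s2Z &\to (X\s3Z)\s2(Y\s1Z) \label{r4}\\
\up22\,2 &\to 2 \label{r5}\\
2\s3Z &\to 2 \label{r6}\\
2\s2Y &\to \up20Y \label{r7}
\end{align}

\begin{dfn}
Let $G(d,b)=(\up20b)\s1d$ and $\omega=(2\s21)\s11$. Let $\cD$ be the
least set of terms that contains $\omega$, and contains $b\s1d$
whenever $d\in\cD$ and $b$ is any term.
\end{dfn}

In $G(d,b)$, the body $d$ is substituted for a variable that does not
occur. Note that $G(d,b)\in\cD$ if $d\in\cD$.

\begin{lem}
\label{lem-loop}
For all terms $b,d,e$, the rules (\ref{r1})--(\ref{r7}) give:
\begin{itemize}
\item[(a)] $G(d,\,b\s1e)\to^+((\up21b)\s2d)\s1G(d,e)$;
\item[(b)] $G(d,\omega)\to^+G(d',d')$, where $d'=G(d,1)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply (\ref{r1}) and then (\ref{r3}). For (b), we get from (a)
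that $G(d,\omega)\to^+c\s1d'$, where
\[
\begin{array}{rcll}
c &=& (\up21(2\s21))\s2d\\
&\to^+& (2\s2(\up20\,1))\s2d & \text{by (\ref{r2}) and (\ref{r5})}\\
&\to& (2\s3d)\s2d' & \text{by (\ref{r4})}\\
&\to^+& \up20d' & \text{by (\ref{r6}) and (\ref{r7}).}
\end{array}
\]
Finally, $(\up20d')\s1d'=G(d',d')$.
\end{proof}

\begin{thm}[Non-termination]
\label{thm-loop}
For all $d,e\in\cD$, the term $G(d,e)$ has an infinite reduction by the
rules (\ref{r1})--(\ref{r7}). In particular, the ground term
$(\up20\omega)\s1\omega$ is not SN for $s_e$.
\end{thm}

\begin{proof}
By (a) and induction on $e\in\cD$, the term $G(d,e)$ reduces to a term
containing $G(d,\omega)$. By (b), this subterm reduces in at least one
step to $G(d',d')$, with $d'\in\cD$. The argument can now be repeated
on $G(d',d')$.
\end{proof}

The rules of $s$ can even be dispensed with.

\begin{prop}
The interaction rules alone do not terminate.
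\end{prop}

\begin{proof}
In the definition of $\cD$, replace $\omega$ by
$\omega'=((\up20X)\s2X)\s1X$. Let $g=(\up21X)\s1(\up20X)$. By
(\ref{r2}), $(\varphi\varphi_1)$ and $(\sigma\varphi_2)$,
\[ \up21((\up20X)\s2X)\to(\up22\up20X)\s2(\up20X)
   \to(\up20\up21X)\s2(\up20X)\to\up20g. \]
Moreover, $(\up20g)\s2d\to\up20(g\s1d)$ by $(\sigma\varphi_2)$. With
(a), this gives $G(d,\omega')\to^+G(G(d,X),\,g\s1d)$. If $d\in\cD$,
both new arguments are in $\cD$, and we conclude as before.
\end{proof}

\section{Definition of the calculus with permits}
\label{sec-def}

In the loop, a substitution first enters the body of another one, and
is later crossed by it. The following calculus records, for each
substitution, which others may cross it.

\begin{dfn}[Named terms]
The {\em named terms} are
\[ t,u,v ::= x \mid \lambda x.t \mid t\,u \mid t[x:=u]_S, \]
where $S$ is a finite set of variables. We call $t[x:=u]_S$ a
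{\em closure}, with {\em main part} $t$, {\em body} $u$ and
{\em permit} $S$. An occurrence of a variable is {\em proper} if it is
not in a permit. In $\lambda x.t$ and in $t[x:=u]_S$, all occurrences
of $x$ in $t$ are bound, proper or not.
\end{dfn}

We work modulo renaming, and keep bound variables distinct from each
other and from free ones. Three operations will be needed:
\begin{itemize}
\item $t^{z+V}$ adds the set $V$ to each permit of $t$ that contains $z$;
\item $t\setminus x$ deletes $x$ from the permits of $t$;
\item $t\{x:=u\}$ deletes $x$ from the permits of $t$ and replaces its
proper occurrences by $u$, avoiding capture.
\end{itemize}

\begin{dfn}[The calculus $\cN$]
The relation $\cN$ is the closure under contexts of the rules
\[
\begin{array}{lrcl}
(\mathrm{b}) & (\lambda z.t)\,u &\to& t^{z+S}[z:=u]_S\\
(\mathrm{abs}) & (\lambda z.t)[x:=u]_S &\to& \lambda z.\,(t^{z+\{x\}}[x:=u]_S)\\
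(\mathrm{app}) & (t\,v)[x:=u]_S &\to& t[x:=u]_S\;\,v[x:=u]_S\\
(\mathrm{comp}) & t[y:=v]_T[x:=u]_S &\to&
   t[x:=u]_S\,[y:=v[x:=u]_S]_{T\setminus\{x\}}\\
(\mathrm{var}) & x[x:=u]_S &\to& u\\
(\mathrm{gc}) & t[x:=u]_S &\to& t\setminus x
\end{array}
\]
In (b), $S$ is any finite set of variables not bound inside the redex;
they may be bound above it. Rule (comp) requires $x\in T$. Rule (gc)
requires that $x$ have no proper occurrence in $t$. We write $\cN_0$
for $\cN$ without (b).
\end{dfn}

We write $t\approx t'$ if $t$ and $t'$ differ only by the presence, in
their permits, of variables that are not bound in them.

\begin{prop}
\label{prop-basic}
For each of the relations $\cN$ and $\cN_0$:
\begin{enumerate}
\item If $t\approx t'$ and $t$ is SN, then $t'$ is SN.
\item If $t\to t'$, then $t\{x:=u\}\to t'\{x:=u\}$.
\item If $u\to u'$, then $t\{x:=u\}\to^*t\{x:=u'\}$.
\end{enumerate}
\end{prop}

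\begin{proof}
(1) A rule only ever tests whether a permit contains a variable bound
in the redex. Hence a step from $t'$ can be performed on $t$, with the
same $S$ in the case of (b), and the results are again related by
$\approx$.

(2) Use the same rule at the same position, with $S\setminus\{x\}$ in
the case of (b). The variables tested by the rule are bound in $t$, so
they differ from $x$ and do not occur in $u$. Hence the side conditions
are preserved, and the operations on permits commute with the
substitution.

(3) Reduce each copy of $u$.
\end{proof}

\section{Termination proof}
\label{sec-term}

Suppose that the closures on $x$ were written with a special symbol,
greater than all others. The rules from (abs) to (gc) would then have
the shape required by the General Schema: each recursive call is on a
proper subterm of the main part, and everything else is built with
smaller symbols. This is legitimate as long as no ordinary closure
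crosses a special one, which is guaranteed if the special permits
contain only free variables. We cannot quote the theorem of
\cite{blanqui}, since our terms are untyped and the precedence depends
on the term, so we give a direct argument.

\begin{lem}[Strong normalization of closures]
\label{lem-closure}
For each of $\cN$ and $\cN_0$, if $u$ and $t\{x:=u\}\,\vec v$ are SN,
then $t[x:=u]_S\,\vec v$ is SN.
\end{lem}

\begin{proof}
Mark the displayed closure, and let its copies inherit the mark. We
claim that, in every reduct, each marked closure satisfies:
\begin{itemize}
\item[(i)] its permit is $S$, and no variable of $S$ is bound in the
reduct;
\item[(ii)] its main part and its body contain no mark;
\item[(iii)] its body is SN.
\end{itemize}
This is true initially. Let $\pi(w)$ be obtained from $w$ by replacing
each marked closure $t'[x:=u']_S$ by $t'\{x:=u'\}$. We check the claim,
and compute the effect on $\pi$, for each kind of step $w\to w'$.
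\begin{enumerate}
\item {\em The step is inside the body of a marked closure.} The claim
is preserved, and $\pi(w)\to^*\pi(w')$ by Property~\ref{prop-basic}(3).

\item {\em The redex is a marked closure.} The rules (var) and (gc)
remove it. The rules (abs), (app) and (comp) replace it by one or two
disjoint marked closures, with the same body, the same permit and
smaller main parts (permits are not counted in sizes). So the claim is
preserved. In all five cases, $\pi(w)=\pi(w')$ by the definition of
substitution.

\item {\em The step is inside the main part of a marked closure.} The
claim is preserved, and $\pi(w)\to\pi(w')$ by
Property~\ref{prop-basic}(2).

\item {\em The redex is outside all marked closures.} By (i), a marked
closure is not the inner closure of a (comp) redex. Hence marked
closures are only moved, copied or erased as a whole, and their permits
and inner permits are subjected to the operations $(\cdot)^{z+V}$ and
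$(\cdot)\setminus y$, for variables $z,y$ bound in the redex. By (i),
these operations leave $S$ unchanged. They change a marked body only up
to $\approx$, so (iii) is preserved by Property~\ref{prop-basic}(1).
They also commute with $\pi$, and $\pi$ creates no proper occurrence of
a variable. Hence the same rule gives $\pi(w)\to\pi(w')$.
\end{enumerate}
Initially, the image by $\pi$ is $t\{x:=u\}\,\vec v$, which is SN. So
an infinite reduction would eventually consist of steps of kinds 1 and
2 only. Associate to each marked closure the pair made of the size of
its main part and of its body. Order these pairs lexicographically, SN
bodies being ordered by reduction. This order is well-founded, and
every step of kind 1 or 2 decreases the multiset of the pairs. This is
a contradiction.
\end{proof}

It remains to pay for the term $t\{x:=u\}$. As for $Z(u)$ in
\cite{blanqui}, we regard it as the reduct of a $\beta$-redex.

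\begin{dfn}[Expansion]
The {\em expansion} $\ex t$ is the ordinary $\lambda$-term obtained from
$t$ by replacing each closure $t'[x:=u]_S$ by $(\lambda x.t')\,u$.
\end{dfn}

Clearly, $\ex{t\{x:=u\}}=\ex t\{x:=\ex u\}$.

\begin{thm}[Strong normalization for $\cN$]
\label{thm-N}
\hfill
\begin{enumerate}
\item If $\ex t$ is SN for $\beta$, then $t$ is SN for $\cN$.
\item $\cN_0$ terminates.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We use induction on the maximal length of a $\beta$-reduction from
$\ex t$, and then on the size of $\ex t$. The induction hypothesis
applies to every term whose expansion is a proper subterm or a proper
reduct of $\ex t$.

If $t=x\,\vec v$ or $t=\lambda z.t_0$, all reductions take place in the
$v_i$ or in $t_0$, which are SN.

If $t=t_0[x:=u]_S\,\vec v$, then $u$ is SN. So is
$t_0\{x:=u\}\,\vec v$, whose expansion is a $\beta$-reduct of $\ex t$.
We conclude by Lemma~\ref{lem-closure}.

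Finally, let $t=(\lambda z.t_0)\,u\,\vec v$. The terms $t_0$, $u$,
$\vec v$ and $t_0\{z:=u\}\,\vec v$ are SN. An infinite reduction from
$t$ must therefore contract the head redex, and reach a term
$t_1^{z+S}[z:=u_1]_S\,\vec w$ where $t_1,u_1,\vec w$ are reducts of
$t_0,u,\vec v$. By Property~\ref{prop-basic}(2,3), the term
$t_1\{z:=u_1\}\,\vec w$ is a reduct of $t_0\{z:=u\}\,\vec v$, hence is
SN. The variables of $S$ are free, so
\[ t_1^{z+S}\{z:=u_1\}\,\vec w\;\approx\;t_1\{z:=u_1\}\,\vec w. \]
By Property~\ref{prop-basic}(1) and Lemma~\ref{lem-closure}, the term
that has been reached is SN, a contradiction.

(2) Fix a fresh variable $\kappa$, and modify the expansion by setting
$\ex{t\,u}=\kappa\,\ex t\,\ex u$. Expansions now belong to the grammar
\[ M ::= x\mid\lambda x.M\mid\kappa\,M\,M\mid(\lambda x.M)\,M. \]
This grammar is stable under $\beta$-reduction, and a step creates no
redex in it. Its terms are thus SN, by finiteness of developments. We
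use the same induction as in (1). Variables are normal. In an
abstraction or an application, all $\cN_0$-steps take place in the
immediate subterms. For a closure, we apply Lemma~\ref{lem-closure}
with $\vec v$ empty.
\end{proof}

\section{Application to $\lambda s_e$}
\label{sec-app}

We translate ground terms into named terms. Updatings will disappear,
but the variables that they skip must be remembered, because
substitutions on these variables keep moving.

\begin{dfn}[Frames]
Fix variables $p_1,p_2,\ldots$ that are never bound. A {\em frame} $\G$
is a list of distinct variables, each one {\em visible} or
{\em hidden}, which from some point on is $p_m\,p_{m+1}\ldots$, all
visible. We write:
\begin{itemize}
\item $\G(n)$ for the $n$-th visible variable of $\G$;
\item $\G_j$ for the suffix of $\G$ that starts at $\G(j)$;
\item $\G[j{:}x]$ for $\G$ with a visible $x$ inserted directly in front
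of $\G(j)$;
\item $\G\langle i,k\rangle$ for $\G$ with $\G(k+1),\ldots,\G(k+i-1)$
made hidden;
\item $|\G|$ for the finite set of all variables of $\G$, visible or
hidden, other than the $p_m$.
\end{itemize}
\end{dfn}

\begin{dfn}[Translation]
For a ground term $a$, and with $x,z$ fresh and visible:
\[
\begin{array}{c}
\tr n\G=\G(n)\qquad
\tr{a\,b}\G=\tr a\G\;\tr b\G\qquad
\tr{\lambda a}\G=\lambda z.\tr a(z\G)\\[1mm]
\tr{\up{i}{k}a}\G=\tr a(\G\langle i,k\rangle)\qquad
\tr{a\s{j}b}\G=\big(\tr a(\G[j{:}x])\big)\,[x:=\tr b\G_j]_{|\G_j|}
\end{array}
\]
We write $\tr a$ when the frame is $p_1\,p_2\ldots$, all visible.
\end{dfn}

Every permit of $\tr a$ lies in the scope of each of its members. The
next two lemmas are proved in the appendix.

\begin{lem}[Hidden variables]
\label{lem-hidden}
\hfill
\begin{enumerate}
\item A variable hidden in $\G$ has no proper occurrence in $\tr a\G$.
Removing it from $\G$ has the sole effect of deleting it from the
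permits.
\item Let $\Theta$ be a finite list of hidden variables. If a permit of
$\tr a(\Theta\G)$ differs from the corresponding permit of $\tr a\G$,
then both contain a variable bound by a $\lambda$ of $\tr a\G$.
\end{enumerate}
\end{lem}

We call {\em silent} the rules $(\varphi\lambda)$,
$(\varphi\mathrm{app})$, $(\varphi\mathrm{des})$, $(\varphi\sigma)$,
$(\sigma\varphi_2)$, $(\varphi\varphi_1)$ and $(\varphi\varphi_2)$.

\begin{lem}[Silent rules]
\label{lem-silent}
On ground terms, the silent rules terminate and do not change the
translation.
\end{lem}

Rule (lim) is not silent. It adds the skipped variables to the permit
of the substitution that it crosses, even if this permit was empty.
This is what would invalidate condition (i) in the proof of
Lemma~\ref{lem-closure}.

The calculus $\cN$ enlarges permits only when it crosses or removes a
$\lambda$, so it may lag behind the translation. The next definition
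accounts for this.

\begin{dfn}[Covering]
An occurrence of a permit $S$ in a named term {\em reaches} a variable
$x$ if either $x\in S$, or $S$ occurs in a subterm $\lambda z.t'$ that
lies in the scope of $x$, with $z\in S$. In the second case, this
abstraction is called a {\em witness}. A named term $t$ {\em covers} $a$
if $t$ and $\tr a$ are equal up to permits, and each permit of $t$
reaches all members of the corresponding permit of $\tr a$.
\end{dfn}

\begin{lem}[Simulation]
\label{lem-sim}
Assume that $t$ covers $a$, and that $a\to a'$ by a non-silent rule of
$\lambda s_e^-$. Then $t\to t'$ in $\cN$ for some $t'$ that covers
$a'$. The step is in $\cN_0$ unless the rule is (gen).
\end{lem}

\begin{proof}
When we use (b), we take for $S$ the set of all bound variables in
whose scope the redex lies. With this choice, every step of $\cN$ has
the following property.
\begin{quote}
$(*)$ If a permit reaches $x$ before the step, then each of its copies
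that still lies in the scope of $x$ reaches $x$ after the step.
\end{quote}
Indeed, $x$ is deleted from a permit only when the permit leaves the
scope of $x$. A witness remains a witness, except when it is the
abstraction removed by (b), or the abstraction crossed by the closure
on $x$ in (abs). In both cases, the rule adds $x$ to the permit.

Nothing changes outside the redex. Let $\G$ be the frame at the redex.
We name its components as in the rules.

\smallskip\noindent
{\em Rules $(\sigma\lambda)$ and $(\sigma\mathrm{app})$.} We use (abs)
and (app). Since $z(\G[j{:}x])=(z\G)[j{+}1{:}x]$ and
$(z\G)_{j+1}=\G_j$, all components are translated in the same frames on
both sides. So the permits of the translation are unchanged, and $(*)$
applies.

\smallskip\noindent
{\em Rule $(\sigma\sigma)$.} Let $x$ and $y$ be the outer and inner
variables, and $\G'=\G[j{:}x]$. In the translation, the inner permit is
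$|\G'_i|$, which contains $x$ because $i\le j$. So the inner permit of
$t$ reaches $x$. It has no witness, as no $\lambda$ separates the two
closures. Hence it contains $x$, and (comp) applies. We have
\[ \G'[i{:}y]=(\G[i{:}y])[j{+}1{:}x],\qquad
   \G'_i=(\G_i)[j{-}i{+}1{:}x],\qquad
   \G_j=(\G[i{:}y])_{j+1}=(\G_i)_{j-i+1}. \]
Thus $a$, $b$ and $c$ keep their frames, both new closures on $x$ have
the permit $|\G_j|$, and the closure on $y$ has the permit
$|\G'_i|\setminus\{x\}$. We conclude by $(*)$.

\smallskip\noindent
{\em Rule $(\sigma\varphi_1)$.} The variable $x$ is hidden in
$(\G[j{:}x])\langle i,k\rangle$, and removing it gives
$\G\langle i-1,k\rangle$. By Lemma~\ref{lem-hidden}(1), rule (gc)
applies, and we conclude by $(*)$.

\smallskip\noindent
{\em Rule $(\sigma\mathrm{des})$.} If $n\ne j$, we use (gc) on a
variable. If $n=j$, we use (var). The frame of $b$ changes from $\G_j$
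to $\G\langle j,0\rangle=\Theta\G_j$, where $\Theta$ is hidden. The old
members of the permits are reached, by $(*)$. Consider a permit that
gains members of $\Theta$. By Lemma~\ref{lem-hidden}(2), it contains a
variable $z$ bound by a $\lambda$ of the body. The corresponding permit
of $t'$ reaches $z$. So it contains $z$, or the variable of a witness
lying in the scope of $z$. In both cases it contains a variable bound
by a $\lambda$ of the body. This abstraction lies in the scope of all
variables of $|\G|$, so it is a witness for the new members.

\smallskip\noindent
{\em Rule} (gen). We use (b), whose permit contains $|\G_1|$. Write
$\G=\Theta\G_1$, where $\Theta$ is hidden. The frame of $b$ changes from
$\Theta\G_1$ to $\G_1$, and that of $a$ from $z\Theta\G_1$ to
$\Theta z\G_1$. By Lemma~\ref{lem-hidden}(1) and $(*)$, the members of
the permits of $\tr b\G_1$ and $\tr a(z\G_1)$ are reached. The members
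added by passing from $z\G_1$ to $\Theta z\G_1$ are reached by the
argument of the previous case.
\end{proof}

\begin{thm}[Strong normalization without the limit rule]
\label{thm-sn}
\hfill
\begin{enumerate}
\item $s_e^-$ terminates on open terms.
\item If $a$ is ground and $\ex{\tr a}$ is SN for $\beta$, then $a$ is
SN for $\lambda s_e^-$.
\end{enumerate}
\end{thm}

\begin{proof}
An infinite reduction of open terms gives one of ground terms, by
replacing the metavariables by $1$. So consider an infinite reduction
from a ground term $a$. By Lemma~\ref{lem-silent}, it has infinitely
many non-silent steps, and its silent steps preserve covering. Since
$\tr a$ covers $a$, Lemma~\ref{lem-sim} gives an infinite reduction
from $\tr a$, in $\cN_0$ for (1) and in $\cN$ for (2). This contradicts
Theorem~\ref{thm-N}.
\end{proof}

For the subsystems with composition, we obtain an exact criterion.

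\begin{thm}[Criterion]
Let $\cR$ consist of $s$, of $(\sigma\sigma)$, and of any selection of
the other interaction rules. The following are equivalent:
\begin{enumerate}
\item $\cR$ does not contain (lim);
\item $\cR$ terminates;
\item $\lambda\cR$ preserves strong normalization;
\item every simply-typed ground term is SN for $\lambda\cR$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then (2) is given by Theorem~\ref{thm-sn}(1). If $a$ is
pure, $\ex{\tr a}$ is $a$ written with names. If $a$ is typed,
$\ex{\tr a}$ is simply typed, by induction on $a$, the visible
variables of the frame receiving the types of the context. So (3) and
(4) follow from Theorem~\ref{thm-sn}(2).

Conversely, if $\cR$ contains (lim), it contains
(\ref{r1})--(\ref{r7}), and (2) fails by Theorem~\ref{thm-loop}. Let
$K(f)=(\lambda((\lambda2)\,2))\,f$. Two (gen) steps and one
$(\sigma\sigma)$ step give $K(f)\to^+(2\s2f)\s1(2\s1f)$. As
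$2\s11\to1$, we have $K(1)\to^+\omega$, and therefore
\[ K(K(1))\to^+(2\s2\omega)\s1(2\s1\omega)\to G(2\s1\omega,\,\omega). \]
The last term is not SN, by Theorem~\ref{thm-loop}. The first is pure
and simply typed. So (3) and (4) fail, as they do for $\lambda s_e$ by
Guillaume's result.
\end{proof}

\section{Confluence on open terms}
\label{sec-confl}

The interaction rules were introduced for the sake of confluence on
open terms. Every open term has a unique $s_e$-normal form \cite{kr97},
so one could hope to reach it with better chosen rules. This is
impossible, even with additional symbols.

\begin{thm}[No terminating variant]
\hfill
\begin{enumerate}
\item Let $\Rightarrow$ be a relation closed under contexts and under
instantiation of metavariables. If every open term reduces by
$\Rightarrow^*$ to its $s_e$-normal form, then $\Rightarrow$ does not
terminate.
\item Let $\cR$ be any set of instances of rules of $s_e$ that contains
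$s$. If $\lambda\cR$ is confluent on open terms, then $\cR$ does not
terminate.
\end{enumerate}
\end{thm}

\begin{proof}
Write $l_m\to r_m$ for the instance $(m)$ of Section~\ref{sec-loop}. By
inspection, every $r_m$ is normal for $\lambda s_e$.

(1) We have $l_m\Rightarrow^+r_m$ for all seven instances. Hence the
reduction of Theorem~\ref{thm-loop} yields an infinite
$\Rightarrow$-reduction.

(2) It suffices to show that $\cR$ contains (\ref{r1})--(\ref{r4}). The
term $\up20((\lambda X)\,Y)$ reduces to $l_1$ by (gen), and to $r_1$ by
$s$ and (gen). By confluence, $l_1$ is reducible. Only (\ref{r1})
applies to it, so (\ref{r1}) is in $\cR$. The term
$((\lambda X)\,Y)\s1Z$ gives (\ref{r3}) in the same way. Next,
$\up20((\lambda X)\s1Y)$ reduces to $\lambda l_2$ by $s$, and to
$\lambda r_2$ by (\ref{r1}) and $s$. So (\ref{r2}) is in $\cR$.
Finally, $((\lambda X)\s1Y)\s1Z$ reduces to $\lambda l_4$ by $s$, and
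to $\lambda r_4$ by (\ref{r3}) and $s$. So (\ref{r4}) is in $\cR$.
\end{proof}

In particular, $\lambda s_e^-$ is not confluent on open terms.

\section{Conclusion}

The system $s_e$ does not terminate. Among its subsystems that contain
$s$ and composition, termination, preservation of strong normalization
and strong normalization of typed terms are all decided by one rule,
the case $j=k+1$ of the interaction between an updating and a
substitution. This case is also required for confluence on open terms,
so no extension of $\lambda s$ inside $\lambda s_e$ has both that
confluence and terminating substitution rules.

\medskip

Some questions remain. We have not classified the subsystems without
$(\sigma\sigma)$, nor those that keep only some instances of (lim).
Also, the loop needs an updating to cross a substitution that has
itself travelled into a body. A calculus with two kinds of
substitutions could forbid just these crossings. It would be worth
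knowing whether such a calculus can be confluent on open terms and
still be simulated in $\cN$.

\appendix
\section*{Appendix: Proofs}

\subsection*{Lemma~\ref{lem-hidden}}

(1) By induction on $a$. The operations on frames count only visible
variables, and never make a hidden variable visible. So they commute
with the removal of a hidden variable.

(2) Compare the frames used at corresponding positions of the two
translations. We claim that either they are equal, or they have the
forms $\Delta\Theta\G'$ and $\Delta\G'$, where $\Delta$ is empty or
ends with a variable bound by a $\lambda$ of the term. This holds at
the root, with $\Delta$ empty. It is preserved by applications and
updatings, and by abstractions, which replace $\Delta$ by $z\Delta$.

For $\sigma^j$, there are two cases. If the $j$-th visible variable is
in $\G'$, the new variable is inserted after $\Theta$, and the two
bodies get the same frame and the same permit. If it is in $\Delta$,
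the insertion does not change the last element of $\Delta$. The two
suffixes then have the required forms, and both contain this last
element. This is the only case in which the permits can differ.

\subsection*{Lemma~\ref{lem-silent}}

We first check that the translation is unchanged. This is immediate for
$(\varphi\mathrm{app})$ and $(\varphi\mathrm{des})$. For the other
rules, it follows from these identities, each taken under the side
condition of its rule:
\[
\begin{array}{ll}
(\varphi\lambda) & z(\G\langle i,k\rangle)=(z\G)\langle i,k+1\rangle\\[1mm]
(\varphi\sigma) & (\G\langle i,k\rangle)[j{:}x]=(\G[j{:}x])\langle i,k+1\rangle,\quad
  (\G\langle i,k\rangle)_j=(\G_j)\langle i,k+1-j\rangle\\[1mm]
(\sigma\varphi_2) & (\G[j{:}x])\langle i,k\rangle=(\G\langle i,k\rangle)[j{-}i{+}1{:}x],\quad
  \G_j=(\G\langle i,k\rangle)_{j-i+1}\\[1mm]
(\varphi\varphi_1) & \G\langle i,k\rangle\langle j,l\rangle=\G\langle j,l\rangle\langle i,k+1-j\rangle\\[1mm]
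(\varphi\varphi_2) & \G\langle i,k\rangle\langle j,l\rangle=\G\langle j+i-1,l\rangle
\end{array}
\]
For $(\varphi\sigma)$, the $j$-th visible variable is $\G(j)$ on both
sides because $j\le k$, and hiding does not alter the set $|\G_j|$. For
$(\sigma\varphi_2)$, the $(j-i+1)$-th visible variable of
$\G\langle i,k\rangle$ is $\G(j)$ because $j-i+1>k$. In the last two
lines, both sides hide the same variables of $\G$.

For termination, we use induction on the number of symbols other than
$\varphi$, which silent steps preserve. Write the term as
$o_1(\cdots o_m(h)\cdots)$, where each $o_r$ is $\up{i}{k}(\cdot)$ or
$(\cdot)\s{j}b$, and $h$ is an index, an abstraction or an application.
Give the key $2k+1$ to $\up{i}{k}$ and the key $2j$ to $\sigma^j$.

Consider a step whose redex is rooted at some $o_r$. The rules
$(\varphi\lambda)$, $(\varphi\mathrm{app})$, $(\varphi\mathrm{des})$
and $(\varphi\varphi_2)$ decrease $m$. The rules $(\varphi\sigma)$,
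$(\sigma\varphi_2)$ and $(\varphi\varphi_1)$ preserve $m$ and the keys
of $o_1,\ldots,o_{r-1}$, and decrease the key at position $r$. All
other steps leave $m$ and the keys unchanged. By the lexicographic
order, only finitely many steps are rooted at the $o_r$. After the last
one, the reduction takes place in the bodies of the $o_r$ and in the
immediate subterms of $h$. These finitely many terms have fewer symbols
other than $\varphi$, and the induction hypothesis applies to them.

\begin{thebibliography}{10}

\bibitem{accl} M.~Abadi, L.~Cardelli, P.-L.~Curien and J.-J.~L\'evy.
Explicit substitutions. {\em Journal of Functional Programming},
1(4):375--416, 1991.

\bibitem{ak} M.~Ayala-Rinc\'on and F.~Kamareddine. Unification via the
$\lambda s_e$-style of explicit substitutions. {\em Logic Journal of
the IGPL}, 9(4), 2001.

\bibitem{barendregt} H.~Barendregt. {\em The Lambda Calculus: Its Syntax
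and Semantics}. North-Holland, revised edition, 1984.

\bibitem{blanqui} F.~Blanqui. Termination and confluence of higher-order
rewrite systems. In {\em Proc. of RTA'00}, LNCS 1833, 2000.
arXiv:cs/0610064.

\bibitem{dg} R.~David and B.~Guillaume. A $\lambda$-calculus with
explicit weakening and explicit substitution. {\em Mathematical
Structures in Computer Science}, 11(1):169--206, 2001.

\bibitem{guillaume} B.~Guillaume. The $\lambda s_e$-calculus does not
preserve strong normalisation. {\em Journal of Functional Programming},
10(4):321--325, 2000.

\bibitem{kr95} F.~Kamareddine and A.~R\'ios. A $\lambda$-calculus \`a la
de Bruijn with explicit substitutions. In {\em Proc. of PLILP'95},
LNCS 982, 1995.

\bibitem{kr97} F.~Kamareddine and A.~R\'ios. Extending a
$\lambda$-calculus with explicit substitution which preserves strong
normalisation into a confluent calculus on open terms. {\em Journal of
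Functional Programming}, 7(4):395--420, 1997.

\bibitem{kesner} D.~Kesner. A theory of explicit substitutions with safe
and full composition. {\em Logical Methods in Computer Science}, 5(3),
2009. arXiv:0905.2539.

\bibitem{mellies} P.-A.~Melli\`es. Typed $\lambda$-calculi with explicit
substitutions may not terminate. In {\em Proc. of TLCA'95}, LNCS 902,
1995.

\end{thebibliography}

\end{document}
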